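\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage,amsmath,amssymb,hyperref}

\newcommand{\ua}{\mathbf{a}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\ct}{{\rm ct}}
\newcommand{\vol}{{\rm vol}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ex}{\mathbf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The coefficients of sparse resultants: a signed count, and their size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abdesselam expressed the coefficients of the classical multidimensional resultant as nested alternating sums of products of multinomial coefficients. He asked for combinatorial objects counted by these coefficients, for a multigraded version, and for better height bounds. We express every coefficient of an arbitrary sparse resultant as a signed count of systems of closed lattice walks. We then show that the logarithm of the largest coefficient is a mixed integral of entropy functions, up to an error which, in fixed dimension, is linear in the degree and the number of variables of the resultant. For the classical resultant we prove an analogue of Hadamard's inequality, with a loss of less than $1.24$ per unit of degree. This improves Sombra's bound on the height in every classical format. In fixed dimension and for large degrees, the logarithmic height is asymptotic to one half of that bound.
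\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $n\ge 2$, and let $F_i=\sum_{|\alpha|=d_i}a_{i,\alpha}x^{\alpha}$, $1\le i\le n$, be generic forms of degrees $d_i\ge 1$ in $n$ variables. Their {\it resultant}
\[
\Res_{d_1,\ldots,d_n}=\sum_A r_A\ \ua^A
\]
is the irreducible polynomial in the $a_{i,\alpha}$ which detects nontrivial common zeros and takes the value $1$ at $(x_1^{d_1},\ldots,x_n^{d_n})$. It has degree $\delta_i=\prod_{j\neq i}d_j$ in the $N_i=\binom{d_i+n-1}{n-1}$ coefficients of $F_i$, and total degree $|\delta|=\sum_i\delta_i$. If the $F_i$ are instead Laurent polynomials with prescribed supports, one obtains the {\it sparse resultant}, which includes the multigraded one. This article is about the values and the size of the integers $r_A$.

Morozov and Shakirov~\cite{MS} computed the classical resultant by exponentiating a series of traces. Expansions in the same vein, for characteristic polynomials of hypergraphs, are in~\cite{CC,CGO}. Abdesselam~\cite[Thm.~5.1]{Abd} obtained a formula for $r_A$ without denominators, again in the classical case. It is a sum over labelings of a tree with $d_1\cdots d_{n-1}$ leaves, in which each internal vertex carries a further sum over chains of exponents. In~\cite[\S9]{Abd} he asked for a formula $r_A=\sum_c{\rm sgn}(c)$ over explicit combinatorial objects, and for an extension to multigraded resultants.

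Our first result, Theorem~\ref{maintheorem}, gives such a formula for all sparse resultants. In the classical case it reads as follows. One walks on the monomials of degree $1+\sum_i(d_i-1)$. A step finds the first $i$ such that $x_i^{d_i}$ divides the current monomial, and replaces this factor by another monomial $x^\alpha$ of degree $d_i$. Call a monomial {\it mixed} if exactly one of the $x_i^{d_i}$ divides it. A {\it tour} is a set of closed walks, each of which meets a mixed monomial, and which together visit no mixed monomial twice. Then, for $\ua^A$ of multidegree $(\delta_1,\ldots,\delta_n)$,
\begin{equation}
r_A=\sum_{\rm tours}(-1)^{\#{\rm walks}+\#{\rm steps}}\ ,
\label{introformula}
\end{equation}
where the sum is over the tours which use each replacement $x_i^{d_i}\to x^\alpha$ exactly $A_{i,\alpha}$ times. The proof is short, because the algebraic work is done by Macaulay's quotient formula~\cite{Mac} and by its sparse version, conjectured by Canny and Emiris~\cite{CE} and proved by D'Andrea, Jeronimo and Sombra~\cite{DJS}. We carry out the division with the standard expansion of a ratio of minors into walks (see, e.g.,~\cite{Vie,Fom}).

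Most of our effort goes into the amount of cancellation in this sum. Let $H=\max_A|r_A|$ be the {\it height}. The best general estimate we know of is Sombra's~\cite{Som},
\begin{equation}
H\le\prod_{i=1}^n N_i^{\delta_i}\ ,
\label{sombra}
\end{equation}
which is reproved for the classical resultant in~\cite[\S8]{Abd}. See~\cite{DS,MaS} for related upper bounds. Sombra, following Sturmfels, asked for the exact height, or at least a nontrivial lower bound. D'Andrea and Hare~\cite{DH} treated two binary forms, one of which is quadratic or cubic. For binary forms, Hadamard's inequality applied to Sylvester's matrix halves the exponents in (\ref{sombra}), but such a matrix is not available in general.

Theorem~\ref{sizethm} determines $\log H$ for every sparse resultant, up to an error which in fixed dimension is linear in the degree and the number of variables. For the classical resultant, Theorem~\ref{hadthm} is the inequality
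\begin{equation}
|\Res_{d_1,\ldots,d_n}(F_1,\ldots,F_n)|\le\prod_{i=1}^n\left(\kappa\,\|F_i\|_2\right)^{\delta_i}\ ,
\qquad \kappa:=e^{(1-\gamma)/2}<1.24\ ,
\label{hadamard}
\end{equation}
where $\|\cdot\|_2$ is the Euclidean norm of the vector of coefficients and $\gamma$ is Euler's constant. It implies $H\le\prod_i(1.53\,N_i)^{\delta_i/2}$, which is smaller than (\ref{sombra}) in every format. The new exponents are optimal. Indeed, Theorem~\ref{heightthm} shows that, uniformly in the degrees,
\[
\log H(\Res_{d_1,\ldots,d_n})=\frac12\sum_{i=1}^n\delta_i\log N_i+O_n(|\delta|)\ .
\]
For equal degrees $d\ge 2$, it also gives an estimate which is uniform in $n$. We have not been able to decide whether $\kappa$ can be replaced by $1$.

These estimates use the Monge-Amp\`ere energy. Its relation with averages of $\log|\Res|$ is well known in Arakelov geometry~\cite{BGS,Rem}, and it is used to express resultants in complex dynamics~\cite{BaB,DR}. What we add is a way to bound {\it every} value of the resultant by mean squares on tori. It combines the concavity of the energy with an inequality of Gurvits for general supports, and with the law of large numbers for (\ref{hadamard}).

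In \S\ref{notationsec} we fix notation. The formula is proved in \S\ref{formulasec}, and specialized to forms in \S\ref{classicalsec}. In \S\ref{energysec} we collect what we need about the energy. The size of the coefficients is the subject of \S\ref{sizesec} for sparse resultants, and of \S\ref{heightsec} for classical ones. Open questions are in \S\ref{outlooksec}.

\section{Notation and basic facts about sparse resultants}
\label{notationsec}

Let $[n]:=\{1,\ldots,n\}$. For $i\in[n]$, let $\mathcal{A}_i\subset\mathbb{Z}^{n-1}$ be a set of $N_i\ge 1$ points, with convex hull $P_i$, and let $F_i=\sum_{\alpha\in\mathcal{A}_i}a_{i,\alpha}x^\alpha$. Let $\delta_i$ be the mixed volume of the $P_j$, $j\neq i$, namely, the coefficient of $\prod_{j\neq i}t_j$ in $\vol(\sum_j t_jP_j)$. We assume that all $\delta_i$ are positive. This is the usual reduction to an essential family: up to sign, any other sparse resultant is $1$, a power of a variable, or a power of a resultant of this kind~\cite[\S3]{DS}.

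Following~\cite{Abd}, we call $\mathbb{D}:=\{(i,\alpha)\ |\ i\in[n],\ \alpha\in\mathcal{A}_i\}$ the {\it diagram}, and an element $A\in\mathbb{Z}^{\mathbb{D}}$ a {\it filling}. We write $\ua^A:=\prod a_{i,\alpha}^{A_{i,\alpha}}$, and we denote the standard basis of $\mathbb{Z}^{\mathbb{D}}$ by $\mathbf{1}_{i,\alpha}$.

Let $\Res=\sum_A r_A\ua^A\in\mathbb{Z}[\ua]$ be the sparse resultant in the sense of~\cite{DS}. It is defined up to sign, and has degree $\delta_i$ in the coefficients of $F_i$. It is a power of the irreducible eliminant, and it equals the latter when the differences of points in the $\mathcal{A}_i$ generate $\mathbb{Z}^{n-1}$. Dehomogenization identifies classical and multigraded resultants with sparse ones. We will use three standard properties.
\begin{itemize}
\item {\bf R1} (Poisson formula~\cite{DS}): If $(f_j)_{j\neq i}$ lies outside a proper algebraic subset, these polynomials have $\delta_i$ common zeros $\xi\in(\mathbb{C}^*)^{n-1}$, and $\Res(f)=c\prod_\xi f_i(\xi)$, with $c\neq 0$ independent of $f_i$.
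\item {\bf R2}: If the supports $\mathcal{A}_j$, $j\in J$, coincide, then acting on $(f_j)_{j\in J}$ by a matrix $g$ multiplies $\Res$ by $(\det g)^{\delta_j}$. This follows from {\bf R1} for elementary matrices, hence in general.
\item {\bf R3} (Laplace formula~\cite[\S5.10]{Jou}): Let $F$ and $G$ be square systems of forms, in disjoint sets of variables, whose degrees have products $D$ and $D'$ respectively. Then $\Res(F,G)=\pm\Res(F)^{D'}\Res(G)^{D}$.
\end{itemize}

\section{The formula for the coefficients, by counting tours}
\label{formulasec}

We first recall the construction of Canny and Emiris. Given $\omega\in\mathbb{R}^{\mathbb{D}}$ and $s\in\mathbb{R}^{n-1}$, put
\[
\ell_i(s):=\max_{\alpha\in\mathcal{A}_i}\left(\langle\alpha,s\rangle-\omega_{i,\alpha}\right)\ ,
\]
and let $C_i(s)$ be the convex hull of the maximizers. The cells $C(s):=\sum_iC_i(s)$ subdivide $\sum_iP_i$. The subdivision is {\it tight} if $\sum_i\dim C_i(s)=n-1$ for each cell of full dimension. In that case, for every $s$, at least one $C_i(s)$ is a point.

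Assume tightness, take a generic $\eta\in\mathbb{R}^{n-1}$, and let $\mathbb{B}:=(\eta+\sum_iP_i)\cap\mathbb{Z}^{n-1}$. For $b\in\mathbb{B}$, the point $b-\eta$ is interior to a cell $C(s_b)$ of full dimension. Let $i(b)$ be the largest $i$ such that $C_i(s_b)$ is a point, and let $\varepsilon(b)$ be this point. We call $b$ {\it mixed} if there is only one such $i$. For each $i$, there are $\delta_i$ mixed points with $i(b)=i$.

The polynomials $x^{b-\varepsilon(b)}F_{i(b)}$, $b\in\mathbb{B}$, are supported in $\mathbb{B}$. Their coefficients form the rows of a $\mathbb{B}\times\mathbb{B}$ matrix $\mathcal{H}$. For any such matrix, the superscript $\circ$ will denote the principal submatrix indexed by the non-mixed points. By~\cite[Thm.~4.27]{DJS}, for the liftings $\omega$ whose subdivision is admissible in the sense of that article, the subdivision is tight and
\begin{equation}
\Res=\pm\frac{\det\mathcal{H}}{\det\mathcal{H}^\circ}\ .
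\label{quotient}
\end{equation}
It is also shown there that such liftings exist for all supports: a generic $\omega$ with $\omega_1\gg\cdots\gg\omega_n=0$ will do. We fix one from now on, and choose the sign of $\Res$ so that (\ref{quotient}) holds with a plus sign.

We now make $\mathbb{B}$ into a directed graph. For each $b$, and each $\alpha\in\mathcal{A}_{i(b)}\backslash\{\varepsilon(b)\}$, there is a {\it step} from $b$ to $b'=b-\varepsilon(b)+\alpha$. Its {\it content} is the filling
\[
\ct(b\to b'):=\mathbf{1}_{i(b),\alpha}-\mathbf{1}_{i(b),\varepsilon(b)}\ .
\]
The content of a collection of steps is the sum of their contents, with multiplicities. We also set
\[
V:=\sum_{b\ {\rm mixed}}\mathbf{1}_{i(b),\varepsilon(b)}\ .
\]
A {\it loop} is a nonempty closed walk, considered up to the choice of its starting point. A {\it tour} $\theta$ is a possibly empty set of loops, such that each loop visits a mixed point, and each mixed point is visited at most once in total. Non-mixed points may be visited any number of times. We put
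\[
{\rm sgn}(\theta):=(-1)^{\#{\rm loops}+\#{\rm steps}}\ ,
\]
and we use the same sign for any other set of loops.

\begin{lemma}\label{gainlem}
There exist $q:\mathbb{B}\to\mathbb{R}$ and $c>0$ such that, for every step,
\[
\langle\omega,\ct(b\to b')\rangle\ge q(b')-q(b)+c\ .
\]
\end{lemma}

\noindent{\bf Proof:}
Let $q(b):=\langle b-\eta,s_b\rangle-\sum_j\ell_j(s_b)$. Consider a step $b'=b-\varepsilon+\alpha$, with $i=i(b)$ and $\varepsilon=\varepsilon(b)$. The point $y=b-\eta-\varepsilon$ is interior to $\sum_{j\neq i}C_j(s_b)$, which is the subdifferential of $\sum_{j\neq i}\ell_j$ at $s_b$. Hence $g(s):=\langle y,s\rangle-\sum_{j\neq i}\ell_j(s)$ attains its maximum at $s_b$ and nowhere else. We have $q(b)=g(s_b)+\omega_{i,\varepsilon}$, while
\[
q(b')=g(s_{b'})+\langle\alpha,s_{b'}\rangle-\ell_i(s_{b'})\le g(s_b)+\omega_{i,\alpha}\ .
\]
Equality would force $s_{b'}=s_b$ and $\alpha\in C_i(s_b)=\{\varepsilon\}$, which is excluded. Since there are finitely many steps, the lemma follows.
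\qed

\smallskip
For the second form of our formula, call {\it circulation} a function $M$ from the steps between non-mixed points to $\mathbb{N}=\{0,1,\ldots\}$, such that $\sum_{b'}M_{bb'}=\sum_{b'}M_{b'b}=:M_b$ for all $b$. We view it as a collection of $\|M\|:=\sum_bM_b$ steps.

\begin{theorem}\label{maintheorem}
For arbitrary supports as in \S\ref{notationsec}, and every filling $A$,
\begin{equation}
r_A=\sum_{\theta}{\rm sgn}(\theta)\ ,
\label{tourformula}
\end{equation}
where the sum is over the finitely many tours with $V+\ct(\theta)=A$. One also has
\begin{equation}
r_A=\sum_{\sigma,M}{\rm sgn}(\sigma)\,(-1)^{\|M\|}\prod_{b}\frac{M_b!}{\prod_{b'}M_{bb'}!}\ ,
\label{multiformula}
\end{equation}
a finite sum over the sets $\sigma$ of vertex-disjoint simple cycles in $\mathbb{B}$ and the circulations $M$ such that $V+\ct(\sigma)+\ct(M)=A$.
\end{theorem}

\noindent{\bf Proof:}
We work in the ring of series $\sum_{A\in\mathbb{Z}^{\mathbb{D}}}c_A\ua^A$ which, for each $R$, have finitely many terms with $\langle\omega,A\rangle\le R$. By Lemma~\ref{gainlem}, a walk with $k$ steps satisfies $\langle\omega,\ct\rangle\ge ck-2\max|q|$. A set of loops or a circulation with $k$ steps satisfies $\langle\omega,\ct\rangle\ge ck$. This proves the finiteness assertions, and the convergence of the series below.

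Let $T_{bb'}:=-\ua^{\ct(b\to b')}$ if $b\to b'$ is a step, and $T_{bb'}:=0$ otherwise. Dividing each row of $\mathcal{H}$ by its diagonal entry $a_{i(b),\varepsilon(b)}$ gives ${\rm I}-T$. Therefore, by (\ref{quotient}),
\begin{equation}
\Res=\ua^V\ \frac{\det({\rm I}-T)}{\det({\rm I}-T^\circ)}\ .
\label{normquotient}
\end{equation}
List the mixed points first, and write
\[
T=\begin{pmatrix}T_1&T_2\\ T_3&T^\circ\end{pmatrix}\ ,\qquad
K:=T_1+\sum_{k\ge 0}T_2\,(T^\circ)^k\,T_3\ .
\]
By Schur's formula, the ratio in (\ref{normquotient}) is
\[
\det({\rm I}-K)=\sum_{S}\ \sum_{\pi\in\mathfrak{S}_S}(-1)^{\#{\rm cycles}(\pi)}\prod_{b\in S}K_{b,\pi(b)}\ ,
\]
where $S$ ranges over the sets of mixed points. The entry $K_{bb'}$ is the sum of $(-1)^{\#{\rm steps}}\ua^{\ct}$ over the nonempty walks from $b$ to $b'$ whose intermediate points are non-mixed. Choosing $S$, $\pi$, and such a walk from each $b\in S$ to $\pi(b)$, is the same as choosing a tour. The inverse operation cuts the loops at their mixed points. Cycles of $\pi$ correspond to loops, and (\ref{tourformula}) follows.

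For (\ref{multiformula}), we expand the numerator in (\ref{normquotient}) as $\sum_\sigma{\rm sgn}(\sigma)\ua^{\ct(\sigma)}$. MacMahon's master theorem says that $1/\det({\rm I}-T^\circ)$ is the sum, over all multiindices $k$, of the coefficient of $y^k$ in $\prod_b(\sum_{b'}T^\circ_{bb'}y_{b'})^{k_b}$. By the multinomial theorem, this is the sum over circulations of $(-1)^{\|M\|}\ua^{\ct(M)}$ times the product in (\ref{multiformula}).
\qed

\smallskip
We record a consequence of (\ref{tourformula}) and Lemma~\ref{gainlem} for later use:
\begin{equation}
r_V=1\ ,\qquad\text{and}\qquad\langle\omega,A\rangle>\langle\omega,V\rangle\quad\text{if $A\neq V$ and $r_A\neq 0$.}
\label{vertex}
\end{equation}

\section{The classical case}
\label{classicalsec}

For forms of degrees $d_1,\ldots,d_n$, one can use Macaulay's data in place of a subdivision. The set $\mathbb{B}$ consists of the $b\in\mathbb{N}^n$ with $|b|=1+\sum_i(d_i-1)$. The index $i(b)$ is the first $i$ with $b_i\ge d_i$, and $\varepsilon(b)=d_ie_i$ for this $i$, where $e_i$ is the $i$-th basis vector. The point $b$ is mixed if there is only one such $i$. Then (\ref{quotient}) is Macaulay's theorem~\cite{Mac}, and $\ua^V=\prod_ia_{i,d_ie_i}^{\delta_i}$. Lemma~\ref{gainlem} holds with $q=0$, if we take $\omega_{i,\alpha}$ equal to $0$ for $\alpha=d_ie_i$ and to $1$ otherwise. The proof of Theorem~\ref{maintheorem} therefore applies, and it gives (\ref{introformula}).

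For linear forms, and for two binary forms, all points are mixed. One then recovers the cycle expansions of the determinant and of Sylvester's determinant. For an example with non-mixed points, take the quadrics $x^2+uyz$, $y^2+vxz$, $z^2+wxy$. Each quartic monomial has just one outgoing step of nonzero weight, and the only cycles are
\begin{gather*}
x^2y^2\to y^3z\to xyz^2\to x^2y^2\ ,\qquad
x^2z^2\to yz^3\to xy^2z\to x^2z^2\ ,\\
y^2z^2\to xz^3\to x^2yz\to y^2z^2\ .
\end{gather*}
Each contains mixed points, so a tour can traverse it at most once, and each contributes $(-1)^{1+3}uvw$. The resultant is thus $(1+uvw)^3$.

For a monomial $\ua^A$ of multidegree $(\delta_1,\ldots,\delta_n)$, write
\[
\binom{\delta}{A}:=\prod_{i=1}^n\frac{\delta_i!}{\prod_\alpha A_{i,\alpha}!}\ .
\]

\begin{proposition}\label{countprop}
The sum (\ref{introformula}) has at most $2^{|\delta|}\binom{\delta}{A}$ terms.
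\end{proposition}

\noindent{\bf Proof:}
Fix an order on the $|\delta|$ mixed points, and let $S$ be the set of those visited by a tour. For each $b\in S$ in turn, follow the tour from $b$ to the next mixed point. Whenever $x_i^{d_i}$ is replaced by $x^\alpha$, append the letter $\alpha$ to a word $W_i$. The current point determines which word is in use, so the tour can be recovered from $S$ and $W_1,\ldots,W_n$. There are at most $2^{|\delta|}$ choices for $S$. The word $W_i$ contains each $\alpha\neq d_ie_i$ exactly $A_{i,\alpha}$ times, so there are at most $\binom{\delta}{A}$ choices for the words.
\qed

\smallskip
We will see in Corollary~\ref{coeffcor} that the signs reduce this bound to its square root, up to a factor exponential in $|\delta|$.

\section{A pluripotential interlude}
\label{energysec}

Let $X$ be a smooth projective toric variety whose fan refines the normal fans of the lattice polytopes under consideration. For such a polytope $P$, let $\psi_P(x):=\max_{\alpha\in P}\langle\alpha,\log|x|\rangle$. A {\it potential} for $P$ is a plurisubharmonic function $\phi$ on $(\mathbb{C}^*)^{n-1}$ such that $\phi-\psi_P$ extends continuously to $X$. Equivalently, it is a continuous semipositive metric on the line bundle attached to $P$. It is {\it toric} if it is invariant under the compact torus $(S^1)^{n-1}$. We normalize $dd^c$ so that $dd^c\log|f|$ is the current of integration on the divisor of $f$.

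If $\phi_2,\ldots,\phi_n$ are potentials, then $dd^c\phi_2\wedge\cdots\wedge dd^c\phi_n$ is a positive measure on $(\mathbb{C}^*)^{n-1}$, whose mass is the mixed volume of their polytopes. For toric potentials, it is invariant under the compact torus, and its image under $\log|\cdot|$ is the real mixed Monge-Amp\`ere measure of the corresponding convex functions. For the $\psi_P$, it is a multiple of the Haar measure of the compact torus.

The {\it mixed energy} $\En(\phi_1,\ldots,\phi_n)$, also called the Archimedean local height, has the following properties. See~\cite[\S1.4, \S5.1]{BPS}, and~\cite[\S4]{BeB} for the concavity.
\begin{itemize}
\item {\bf E1}: It is symmetric, it is additive in each argument, and it vanishes when all arguments are of the form $\psi_P$.
\item {\bf E2}: If $\phi_1,\phi_1'$ are potentials for the same polytope, then
\[
\En(\phi_1',\phi_2,\ldots,\phi_n)-\En(\phi_1,\phi_2,\ldots,\phi_n)=\int(\phi_1'-\phi_1)\ dd^c\phi_2\wedge\cdots\wedge dd^c\phi_n\ .
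\]
In particular, $\En$ is nondecreasing and uniformly continuous in each argument.
\item {\bf E3}: Let $\phi,\phi'$ be potentials for the same polytope. The energy of $k$ copies of $\phi'$ and $n-k$ copies of $\phi$ is a concave function of $k$. Indeed, its second differences have the form $-\int du\wedge d^cu\wedge\Omega$, with $u=\phi'-\phi$ and $\Omega$ a positive current. In particular,
\begin{equation}
\En(\phi',\ldots,\phi')-\En(\phi,\ldots,\phi)\le n\int(\phi'-\phi)\,(dd^c\phi)^{n-1}\ .
\label{concave}
\end{equation}
\item {\bf E4}: For toric potentials $\phi_i$ for the $P_i$, define $\vartheta_i(u):=\inf_x(\phi_i(x)-\langle u,\log|x|\rangle)$ on $P_i$. Then $\En(\phi_1,\ldots,\phi_n)$ equals the {\it mixed integral}
\[
{\rm MI}(\vartheta_1,\ldots,\vartheta_n):=\sum_{\varnothing\neq J\subset[n]}(-1)^{n-|J|}\int_{\sum_{j\in J}P_j}\ \max\Big\{\sum_{j\in J}\vartheta_j(u_j)\ \Big|\ \sum_{j\in J}u_j=u\Big\}\ du\ .
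\]
When all arguments coincide, this is $n!\int_P\vartheta$.
\end{itemize}

We write $\Ex$ for expectation. A standard complex Gaussian variable $z$ satisfies $\Ex|z|^2=1$ and $\Ex\log|z|=-\gamma/2$. A {\it Gaussian polynomial} supported in $\mathcal{A}_i$ is a finite sum $G=\sum_kz_kg_k$, where the $z_k$ are independent standard complex Gaussians and the $g_k$ are fixed polynomials supported in $\mathcal{A}_i$. We put $\phi_G:=\frac12\log\sum_k|g_k|^2$, so that $\Ex\log|G(x)|=\phi_G(x)-\gamma/2$. We call $G$ {\it nondegenerate} if the $g_k$ span $\mathbb{C}^{\mathcal{A}_i}$. In that case $\phi_G$ is a potential for $P_i$.

The equality in the next lemma is a version of the known expression of heights by resultant forms~\cite{BGS,Rem}. We include a proof in order to fix the constant.

\begin{lemma}\label{gausslem}
Let $G_1,\ldots,G_n$ be independent Gaussian polynomials supported in $\mathcal{A}_1,\ldots,\mathcal{A}_n$, and let $\phi_i\ge\phi_{G_i}$ be potentials for the $P_i$. Then
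\[
\Ex\log|\Res(G_1,\ldots,G_n)|\le\En(\phi_1,\ldots,\phi_n)-\frac\gamma2|\delta|\ .
\]
Equality holds if the $G_i$ are nondegenerate and $\phi_i=\phi_{G_i}$.
\end{lemma}

\noindent{\bf Proof:}
We begin with the equality. By the Poincar\'e-Lelong formula and independence (see, e.g.,~\cite{SZ}), the expected counting measure of the common zeros of the $G_j$, $j\neq i$, is $\bigwedge_{j\neq i}dd^c\phi_{G_j}$. By {\bf R1} and {\bf E2}, replacing $G_i$ by another nondegenerate Gaussian polynomial changes both sides by the same amount. The left-hand side minus the right-hand side is therefore a constant $C$, which depends only on the supports.

To compute $C$, take $G_i=\sum_\alpha e^{-k\omega_{i,\alpha}}z_{i,\alpha}x^\alpha$, with $\omega$ as in \S\ref{formulasec}, and let $k\to\infty$. The map $Q\mapsto\Ex\log|Q(z)|$ is continuous on nonzero polynomials of bounded degree. Hence (\ref{vertex}) gives
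\[
\Ex\log|\Res(G)|=-k\langle\omega,V\rangle-\frac\gamma2|\delta|+o(1)\ .
\]
In the variable $s=k^{-1}\log|x|$, we have
\[
0\le\phi_{G_i}-k\ell_i(s)\le\tfrac12\log N_i\ .
\]
This difference tends to zero locally uniformly off the corner locus $\mathcal{T}_i$ of $\ell_i$. Replace the $\phi_{G_i}$ by the potentials $k\ell_i(s)$, one at a time. By {\bf E2}, the $i$-th replacement changes the energy by the integral of this difference against a measure of mass $\delta_i$. In the variable $s$, it is the mixed Monge-Amp\`ere measure of convex functions which converge uniformly to the $\ell_j$, $j\neq i$. It thus converges weakly to a measure of the same mass carried by $\bigcap_{j\neq i}\mathcal{T}_j$. By tightness, this set does not meet $\mathcal{T}_i$, so the change is $o(1)$. Finally, by {\bf E4}, the energy of the potentials $k\ell_i(s)$ is proportional to $k$. We conclude that $C=\lambda k+o(1)$ for some constant $\lambda$, which forces $C=0$.

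In general, take further independent nondegenerate Gaussian polynomials $G_i'$, and $\epsilon>0$. The law of $G'$ is invariant under multiplication by a complex number of modulus one. By subharmonicity,
\[
\Ex\log|\Res(G)|\le\Ex\log|\Res(G+\epsilon G')|\ .
\]
The $G_i+\epsilon G_i'$ are nondegenerate, and their potentials are at most $\phi_i+O(\epsilon^2)$, uniformly. We apply the equality and {\bf E2}, and let $\epsilon\to 0$.
\qed

\smallskip
We also need the case of the determinant. Let $h_m:=1+\frac12+\cdots+\frac1m$, and let $Z$ be an $m\times m$ matrix of independent standard complex Gaussians. By Gram-Schmidt orthogonalization, $|\det Z|^2$ is a product of Gamma variables with parameters $1,\ldots,m$. Since $h_m\ge\log m+\gamma$, we get
\begin{equation}
\Ex\log|\det(m^{-1/2}Z)|=\frac m2\left(h_m-1-\gamma-\log m\right)\ge-\frac m2\ .
\label{gaussdet}
\end{equation}

\section{The size of the coefficients of sparse resultants}
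\label{sizesec}

Given radii $\rho\in\mathbb{R}_{>0}^{\mathbb{D}}$, define on $P_i$ the function
\[
\vartheta_i(u):=\max_p\ \sum_{\alpha\in\mathcal{A}_i}p_\alpha\log\frac{\rho_{i,\alpha}}{\sqrt{p_\alpha}}\ ,
\]
where $p$ ranges over the probability distributions on $\mathcal{A}_i$ with mean $u$. For $\rho=1$, this is one half of the largest Shannon entropy of such a distribution. Let
\[
I(\rho):={\rm MI}(\vartheta_1,\ldots,\vartheta_n)\ ,\qquad
\Lambda:=\prod_{i=1}^n\binom{\delta_i+N_i-1}{\delta_i}\le 2^{|\delta|+|\mathbb{D}|}\ ,\qquad
c_n:=\frac12\log\frac{n^n}{n!}<\frac n2\ .
\]
Let $m(\rho)$ and $M(\rho)$ be the mean and the maximum of $\log|\Res|$ on the torus $|a_{i,\alpha}|=\rho_{i,\alpha}$.

\begin{theorem}\label{sizethm}
For arbitrary supports as in \S\ref{notationsec}, and arbitrary radii,
\begin{equation}
I(\rho)-\frac{\log 2}{2}|\delta|\ \le\ m(\rho)\ \le\ M(\rho)\ \le\ I(\rho)+c_n|\delta|\ ,
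\label{valuebounds}
\end{equation}
and
\begin{equation}
I(\rho)-\frac{\log 2}{2}|\delta|-\frac12\log\Lambda\ \le\ \log\max_A\left(|r_A|\,\rho^A\right)\ \le\ I(\rho)+c_n|\delta|\ .
\label{coeffbounds}
\end{equation}
If the supports and the radii do not depend on $i$, then $c_n$ can be replaced by $(1-\gamma)/2$.
\end{theorem}

For $\rho=1$, this estimates the height. By Legendre duality, letting $\rho$ vary determines the least concave majorant of $A\mapsto\log|r_A|$, with the same error. The main step of the proof is the following.

\begin{proposition}\label{keyprop}
Let $f_i=\sum_{\alpha\in\mathcal{A}_i}f_{i,\alpha}x^\alpha$ have complex coefficients. Let $\phi_i$ be toric potentials for the $P_i$, such that $\sum_\alpha|f_{i,\alpha}x^\alpha|^2\le e^{2\phi_i(x)}$ for all $x$. Then
\[
\log|\Res(f_1,\ldots,f_n)|\le\En(\phi_1,\ldots,\phi_n)+c_n|\delta|\ .
\]
If $\mathcal{A}_i$ and $\phi_i$ do not depend on $i$, then $c_n$ can be replaced by $(1-\gamma)/2$.
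\end{proposition}

\noindent{\bf Proof:}
By Parseval's identity, the mean of $|f_i|^2e^{-2\phi_i}$ on each orbit of the compact torus is at most $1$. For a real number $\tau$ to be chosen, consider the potentials
\[
\phi_i':=\max(\phi_i,\ \log|f_i|-\tau)\ .
\]
Since $\max(0,\frac12\log y)\le y/(2e)$, the mean of $\phi_i'-\phi_i$ on each orbit is at most $\beta:=\frac12e^{-2\tau-1}$. Lemma~\ref{gausslem}, with $G_i=e^{-\tau}z_if_i$, gives
\begin{equation}
\log|\Res(f)|\le\En(\phi_1,\ldots,\phi_n)+\tau|\delta|+Y\ ,
\label{firstbound}
\end{equation}
where $Y:=\En(\phi_1',\ldots,\phi_n')-\En(\phi_1,\ldots,\phi_n)$.

For positive integers $t_1,\ldots,t_n$, let $\Phi:=\sum_it_i\phi_i$ and $\Phi':=\sum_it_i\phi_i'$. Expand $\En(\Phi',\ldots,\Phi')-\En(\Phi,\ldots,\Phi)$ by {\bf E1}. The result is a polynomial in $t$ whose coefficients are nonnegative, by {\bf E2}, and the coefficient of $t_1\cdots t_n$ is $n!\,Y$. The measure $(dd^c\Phi)^{n-1}$ is invariant under the compact torus, and has mass $(n-1)!\,\vol(\sum_it_iP_i)$. Therefore (\ref{concave}) yields
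\[
n!\,Y\,t_1\cdots t_n\ \le\ n\int(\Phi'-\Phi)(dd^c\Phi)^{n-1}\ \le\ n!\,\beta\ v(t)\ ,
\]
where $v(t):=(\sum_it_i)\,\vol(\sum_it_iP_i)$. By homogeneity and density, $Y\le\beta\,v(t)/(t_1\cdots t_n)$ for all positive real $t_i$.

A theorem of Gurvits~\cite[Thm.~2.1]{Gur} states that, for compact convex sets $K_1,\ldots,K_n$ in $\mathbb{R}^n$, the infimum of $\vol(\sum_it_iK_i)/(t_1\cdots t_n)$ over positive $t$ is at most $n^n/n!$ times the coefficient of $t_1\cdots t_n$ in $\vol(\sum_it_iK_i)$. For $K_i=P_i\times[0,1]$, this polynomial is $v(t)$, and the coefficient is $|\delta|$. Thus $Y\le\beta e^{2c_n}|\delta|$. Taking $\tau=c_n-\frac12$ gives $Y\le\frac12|\delta|$, and (\ref{firstbound}) becomes the first assertion.

Now suppose that the supports coincide and that all $\phi_i$ equal $\phi$. Let $G:=n^{-1/2}Zf$, with $Z$ an $n\times n$ Gaussian matrix. The $G_i$ are independent, and for $\epsilon>0$ each $\phi_{G_i}$ is bounded above by the potential
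\[
\phi':=\frac12\log\Big(\frac1n\sum_j|f_j|^2+\epsilon\,e^{2\phi}\Big)\ .
\]
By {\bf R2}, (\ref{gaussdet}) and Lemma~\ref{gausslem},
\[
\log|\Res(f)|-\frac12|\delta|\ \le\ \Ex\log|\Res(G)|\ \le\ \En(\phi',\ldots,\phi')-\frac\gamma2|\delta|\ .
\]
By (\ref{concave}), and Jensen's inequality on each orbit, the last energy is at most $\En(\phi,\ldots,\phi)+\frac12|\delta|\log(1+\epsilon)$. We conclude by letting $\epsilon\to 0$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{sizethm}:}
Let $\phi_i:=\frac12\log\sum_\alpha\rho_{i,\alpha}^2|x^\alpha|^2$. By Gibbs' variational principle, the function attached to $\phi_i$ in {\bf E4} is the $\vartheta_i$ defined above. So $\En(\phi_1,\ldots,\phi_n)=I(\rho)$, and Proposition~\ref{keyprop} gives the upper bounds on $M(\rho)$.

Let the $\zeta_j$ be independent and uniform on the unit circle. K\"onig~\cite{Kon} proved that, for all sufficiently small $p>0$, the $L^p$ norm of $\sum_jw_j\zeta_j$ is at least $\|w\|_2$ times that of $(\zeta_1+\zeta_2)/\sqrt2$. Letting $p\to 0$, and using $\Ex\log|\zeta_1+\zeta_2|=0$, we obtain
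\begin{equation}
\Ex\log\Big|\sum_jw_j\zeta_j\Big|\ge\log\|w\|_2-\frac{\log 2}{2}\ .
\label{konig}
\end{equation}
Start from $G_i=\sum_\alpha\rho_{i,\alpha}z_{i,\alpha}x^\alpha$, for which Lemma~\ref{gausslem} gives $\Ex\log|\Res|=I(\rho)-\frac\gamma2|\delta|$. For $i=1,\ldots,n$ in turn, replace the $z_{i,\alpha}$ by independent uniform variables $\zeta_{i,\alpha}$. At each stage $\log|\Res|$ is integrable, and proper algebraic subsets have probability zero. We can thus condition on the other polynomials and apply {\bf R1}. By (\ref{konig}), at each of the $\delta_i$ zeros the expected logarithm changes by at least $\frac12(\gamma-\log 2)$. Summing over $i$ proves the lower bound on $m(\rho)$.

Finally, Cauchy's inequality gives $|r_A|\rho^A\le e^{M(\rho)}$. The resultant has at most $\Lambda$ terms, so Jensen's inequality and Parseval's identity give
\[
e^{2m(\rho)}\le\sum_A\left(|r_A|\rho^A\right)^2\le\Lambda\max_A\left(|r_A|\rho^A\right)^2\ .
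\]
Hence (\ref{coeffbounds}) follows from (\ref{valuebounds}).
\qed

\begin{remark}
The constant $(1-\gamma)/2$ in the bound on $M(\rho)$ cannot be replaced by a smaller absolute constant. For the $n\times n$ determinant, $I(1)=\frac n2(h_n-1)$, while the Fourier matrix gives $M(1)=\frac n2\log n$.
\end{remark}

Taking $\phi_i=\psi_{P_i}+\log\|f_i\|_2$ in Proposition~\ref{keyprop}, we obtain the following.

\begin{corollary}\label{sparsehad}
Every sparse resultant as in \S\ref{notationsec} satisfies $|\Res(f)|\le\prod_i(e^{c_n}\|f_i\|_2)^{\delta_i}$. If the supports coincide, then $e^{c_n}$ can be replaced by $\kappa=e^{(1-\gamma)/2}$.
\end{corollary}

For the second assertion, one first rescales the $f_i$ to have norm one.

\section{The height of classical resultants}
\label{heightsec}

We return to forms, and use homogeneous coordinates. A potential for $d$ times the standard simplex is then a continuous plurisubharmonic function $\phi$ on $\mathbb{C}^n\backslash\{0\}$ with $\phi(\lambda x)=\phi(x)+d\log|\lambda|$. We write $\psi(x):=\log\max_j|x_j|$.

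The constant $\kappa$ in Corollary~\ref{sparsehad} came from taking linear combinations of the polynomials, which is impossible when their degrees differ. We get around this by using many copies of the system.

\begin{theorem}\label{hadthm}
For all $n$, all degrees, and all complex forms $F_1,\ldots,F_n$,
\[
|\Res_{d_1,\ldots,d_n}(F_1,\ldots,F_n)|\le\prod_{i=1}^n\left(\kappa\,\|F_i\|_2\right)^{\delta_i}\ .
\]
\end{theorem}

\noindent{\bf Proof:}
We may assume $\|F_i\|_2=1$. Let $D:=d_1\cdots d_n$, and take $m$ disjoint sets $x^{(1)},\ldots,x^{(m)}$ of $n$ variables. The $F_i(x^{(k)})$ are $nm$ forms in $nm$ variables. By {\bf R3}, their resultant is $\pm\Res(F)^{L}$, with $L:=mD^{m-1}$. The resultant of this larger format has degree $D^{m-1}\delta_i$ in each of the $m$ forms with index $i$, and total degree $L|\delta|$.

Take independent $m\times m$ Gaussian matrices $Z^{(1)},\ldots,Z^{(n)}$, and define the independent Gaussian polynomials
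\[
G_{i,l}:=m^{-1/2}\sum_{k=1}^mZ^{(i)}_{lk}\,F_i(x^{(k)})\ ,\qquad i\in[n],\ l\in[m]\ .
\]
By {\bf R2} and (\ref{gaussdet}),
\begin{equation}
\Ex\log|\Res(G)|\ge L\Big(\log|\Res(F)|-\frac12|\delta|\Big)\ .
\label{joinlower}
\end{equation}
On $\mathbb{C}^{nm}\backslash\{0\}$, let
\[
Q_i:=\frac1m\sum_{k=1}^m|F_i(x^{(k)})|^2\ ,\qquad
\Phi:=\max\Big(\psi,\ \frac{\log Q_1}{2d_1},\ \ldots,\ \frac{\log Q_n}{2d_n}\Big)\ .
\]
Then $\Phi$ is a potential for the standard simplex, and $\phi_{G_{i,l}}\le d_i\Phi$. We apply Lemma~\ref{gausslem}, {\bf E1}, and (\ref{concave}) with reference potential $\psi$, all in the larger format. This gives
\begin{equation}
\Ex\log|\Res(G)|+\frac\gamma2L|\delta|\ \le\ D^m\,\En(\Phi,\ldots,\Phi)\ \le\ nmD^m\int\Phi\ d\mu\ ,
\label{joinupper}
\end{equation}
where $\mu$ is the Haar probability measure of $(S^1)^{nm}$, on which $\psi=0$. Comparing (\ref{joinlower}) with (\ref{joinupper}), and dividing by $L$, we find
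\[
\log|\Res(F)|\le\frac{1-\gamma}{2}|\delta|+nD\int\Phi\ d\mu\ .
\]
On the compact torus, $0\le\Phi\le\sum_i|Q_i-1|$. Under $\mu$, each $Q_i$ is the average of $m$ independent copies of a fixed bounded random variable with mean $\|F_i\|_2^2=1$. By the law of large numbers, the last integral tends to zero as $m\to\infty$.
\qed

\begin{corollary}\label{coeffcor}
For the classical resultant, and $\ua^A$ of multidegree $(\delta_1,\ldots,\delta_n)$,
\[
H\le\prod_{i=1}^n\left(e^{1-\gamma}N_i\right)^{\delta_i/2}\ ,\qquad\text{and}\qquad
|r_A|\le(2.04)^{|\delta|}\,\binom{\delta}{A}^{1/2}\ .
\]
\end{corollary}

\noindent{\bf Proof:}
Apply Cauchy's inequality to Theorem~\ref{hadthm}. Radii equal to $1$ give the first bound. The radii $\rho_{i,\alpha}=(A_{i,\alpha}/\delta_i)^{1/2}$ give
\[
|r_A|^2\le\kappa^{2|\delta|}\prod_i\delta_i^{\delta_i}\ \prod_{i,\alpha}A_{i,\alpha}^{-A_{i,\alpha}}\ ,
\]
with $0^0=1$. The second bound follows from $k!\le k^k\le e^kk!$ and $\kappa\sqrt e<2.04$.
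\qed

\smallskip
We now turn to lower bounds. For a probability vector $p\in\mathbb{R}^n$, let $S_d(p)$ be the largest entropy of a random multiindex $\alpha\in\mathbb{N}^n$ with $|\alpha|=d$ and mean $dp$. Let $S_{n,d}$ be the average of $S_d(p)$, for $p$ uniform on the simplex. When all degrees equal $d$, {\bf E4} gives
\begin{equation}
I(1)=\tfrac12\,nd^{n-1}S_{n,d}\ .
\label{equalI}
\end{equation}

\begin{lemma}\label{entropylem}
We have $S_{n,d}\le\log\binom{d+n-1}{n-1}$, as well as
\[
S_{n,d}\ge(n-1)(\log d-h_{n-1})-\log(n-1)!\ ,\qquad
S_{n,d}\ge d\,(h_n-1)-\log d!\ .
\]
\end{lemma}

\noindent{\bf Proof:}
The upper bound is the entropy of the uniform distribution. Let $\lambda:=n\min_jp_j$ and $k:=\lfloor\lambda d\rfloor$. The vector $dp-\frac kn(1,\ldots,1)$ is nonnegative with sum $d-k$, so it is the mean of a random multiindex of length $d-k$. Add to the latter an independent uniform multiindex of length $k$. The entropy of a sum of independent variables is at least that of each summand, so
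\[
S_d(p)\ge\log\binom{k+n-1}{n-1}\ge\log\frac{(\lambda d)^{n-1}}{(n-1)!}\ .
\]
For uniform $p$, the probability that $\lambda>y$ is $(1-y)^{n-1}$. Hence $\log\lambda$ has mean $-h_{n-1}$, which gives the first lower bound.

For the second one, let $\alpha$ count the letters in a word made of $d$ independent samples from $p$. At most $d!$ words give the same $\alpha$, so $S_d(p)\ge-d\sum_jp_j\log p_j-\log d!$. The mean of $-\sum_jp_j\log p_j$ on the simplex is $h_n-1$.
\qed

\begin{lemma}\label{mixedlem}
For arbitrary degrees, with $d:=\min_id_i$, we have $I(1)\ge\frac12|\delta|\,S_{n,d}$.
\end{lemma}

\noindent{\bf Proof:}
Let $\varphi_k:=\frac12\log\sum_{|\alpha|=k}|x^\alpha|^2$, so that $I(1)=\En(\varphi_{d_1},\ldots,\varphi_{d_n})$. Keeping only the monomials divisible by $x_j^{d_i-d}$, where $|x_j|$ is maximal, we see that $\varphi_{d_i}\ge\varphi_d+(d_i-d)\psi$. Let $E_k$ be the energy of $k$ copies of $\varphi_d$ and $n-k$ copies of $d\psi$. Since $E_0=0$, {\bf E3} gives $E_k\ge\frac knE_n$. By {\bf E2} and {\bf E1},
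\[
I(1)\ \ge\ \sum_{J\subset[n]}E_{|J|}\prod_{i\notin J}\Big(\frac{d_i}{d}-1\Big)\ \ge\ \frac{E_n}{n}\sum_{j=1}^n\prod_{i\neq j}\frac{d_i}{d}\ =\ \frac{E_n\,|\delta|}{nd^{n-1}}\ .
\]
The value of $E_n$ is given by (\ref{equalI}).
\qed

\begin{theorem}\label{heightthm}
Let $H$ be the height of $\Res_{d_1,\ldots,d_n}$.
\begin{enumerate}
\item For fixed $n\ge 2$, uniformly in $d_1,\ldots,d_n\ge 1$,
\[
\log H=\frac12\sum_{i=1}^n\delta_i\log N_i+O_n(|\delta|)=\frac{n-1}{2}\,|\delta|\,\log\min_id_i+O_n(|\delta|)\ .
\]
\item If all degrees equal $d\ge 2$, then for every $n\ge 2$,
\[
-1.22\ \le\ \frac{\log H}{nd^{n-1}}-\frac12S_{n,d}\ \le\ 0.22\ .
\]
In particular, $\log H\sim\frac12\,nd^n\log n$ when $d$ is fixed and $n\to\infty$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:}
Let $d:=\min_id_i$. We have
\[
\frac{d_i^{n-1}}{(n-1)!}\le N_i\le n\,d_i^{n-1}\ ,\qquad
0\le\delta_i\log\frac{d_i}{d}\le\frac{\delta_id_i}{d}\le|\delta|\ .
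\]
So the two main terms in (1) differ by $O_n(|\delta|)$. The upper bound is in Corollary~\ref{coeffcor}. Since $\delta_i\ge d^{n-1}$, the same inequalities give
\[
\log\Lambda\le\sum_i\delta_i\log\Big(e\,\Big(1+\frac{N_i}{\delta_i}\Big)\Big)\le\sum_i\delta_i\log\Big(2en\Big(\frac{d_i}{d}\Big)^{n-1}\Big)=O_n(|\delta|)\ .
\]
The lower bound now follows from (\ref{coeffbounds}), Lemma~\ref{mixedlem}, and the first lower bound in Lemma~\ref{entropylem}.

In case (2), we have $N_i/\delta_i=\prod_{j=1}^{n-1}(\frac1j+\frac1d)\le\frac32$, whence $\Lambda\le 2^{5|\delta|/2}$. By Theorem~\ref{sizethm} and (\ref{equalI}), the quantity to be estimated lies between $-\frac74\log 2$ and $\frac12(1-\gamma)$. For fixed $d$, Lemma~\ref{entropylem} gives $S_{n,d}=d\log n+O_d(1)$.
\qed

\section{Outlook}
\label{outlooksec}

The main question we leave open is whether Theorem~\ref{hadthm} holds with $\kappa=1$. This is true for linear forms and for binary forms, by Hadamard's inequality. The system $F_i=x_i^{d_i}$ shows that the best constant lies between $1$ and $e^{(1-\gamma)/2}$. For sparse resultants with distinct supports, we do not know whether $c_n$ can be replaced by an absolute constant in Theorem~\ref{sizethm}. Nor do our estimates identify the term of order $|\delta|$ in $\log H$, even for binary forms.

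On the combinatorial side, the sum (\ref{tourformula}) is not free of cancellation. The passage from $\binom{\delta}{A}$ in Proposition~\ref{countprop} to its square root in Corollary~\ref{coeffcor} was obtained analytically, and it would be interesting to explain it by a sign-reversing involution on tours.

\end{document}
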